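\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{pf}[1][Proof]
  {\par\noindent{\bf #1} : }{\hfill$\blacksquare$\par\medskip}
\newcommand{\AK}{\mathcal{AK}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the structure theorem for $\AK$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of P.-A. Nagy: an almost
K\"ahler manifold satisfying Gray's second curvature identity has parallel
torsion, and it is locally $3$-symmetric if it is special. We show that the
second fundamental form of the K\"ahler nullity is parallel along the nullity.
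A comparison of eigenvalues then forces it to vanish. The argument needs no
product decomposition, no Weitzenb\"ock formula and no classification in
dimension four.
\end{abstract}

\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M^{2n},g,J)$ is called almost K\"ahler when
$\omega=g(J\cdot,\cdot)$ is a symplectic form. Much of the work on these
manifolds asks how far curvature assumptions restrict the non-integrability of
$J$; see \cite{AD} for a survey. The best known instance is Goldberg's
conjecture \cite{Go} that $J$ is integrable when $M$ is compact and Einstein,
which Sekigawa \cite{Se} proved for non-negative scalar curvature. Assumptions
of a local nature are provided by Gray's curvature identities \cite{Gr2}, the
second of which defines the class $\AK$. Among its non-K\"ahler members are
twistor spaces of quaternionic K\"ahler manifolds of negative scalar curvature
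\cite{AGI} and many $3$-symmetric spaces \cite{MN}. In dimension $4$,
Apostolov, Armstrong and Dr\u{a}ghici \cite{AAD} showed that the proper
$3$-symmetric space is locally the only non-K\"ahler example.

Our purpose is to give a simpler proof of the following two results of Nagy
\cite{N2}. Torsion and parallelism refer to the first canonical Hermitian
connection, and the definitions are recalled in section 2.

\begin{teo}\label{t1}
A special $\AK$-manifold has parallel torsion and is locally $3$-symmetric.
\end{teo}

\begin{teo}\label{t2}
Every $\AK$-manifold has parallel torsion.
\end{teo}

The only earlier proof known to us occupies two papers. In \cite{N1}, theorem
\ref{t2} is reduced to theorem \ref{t1} by a local product decomposition. In
\cite{N2}, a special manifold is split again, along the eigenbundles of a
partial Ricci tensor. Factors of dimension at least $6$ are treated by a
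Schur-type argument and a Weitzenb\"ock formula, and those of dimension $4$ by
the classification in \cite{AAD}.

We use none of these steps, and we treat all dimensions at once. As in
\cite{N2}, the problem is to show that the second fundamental form $A$ of the
K\"ahler nullity $H$, or configuration tensor, is zero. Lemma 4.2 of \cite{N2}
says that a certain trace, quadratic in $A$, is parallel along $H$. Our main
observation is that $A$ itself is parallel along $H$. It is therefore
annihilated by the curvature in the directions of $H$, and the signs of the
eigenvalues of that curvature leave only $A=0$.

The framework is Nagy's. Proposition \ref{basic}, the spaces $\V_0,\V_1$ and
the idea of using the second Bianchi identity come from \cite{N1,N3}. Lemmas
\ref{alg} and \ref{curv} are for the most part complex forms of identities in
\cite{N1,N2,N3}. We prove all of these statements, so that only textbook facts
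are quoted.

Section 2 expresses the $\AK$ condition in complex notation. Section 3 relates
the configuration tensor to torsion and curvature. Both theorems are proved in
section 4.

\section{Preliminaries}

Let $(M^{2n},g,J)$ be a connected almost K\"ahler manifold with Levi-Civita
connection $\nabla$, and put $\eta_\xi=\frac12(\nabla_\xi J)J$. The first
canonical Hermitian connection $D=\nabla+\eta$ preserves $g$ and $J$. Its
torsion and curvature are
\[
T(\xi,\zeta)=\eta_\xi\zeta-\eta_\zeta\xi,\qquad
R(\xi,\zeta)=[D_\xi,D_\zeta]-D_{[\xi,\zeta]},
\]
and $R^g$ denotes the curvature of $\nabla$. All tensors, including
$g=\la\cdot,\cdot\ra$, are extended complex multilinearly. In $E=T^{1,0}M$,
orthogonality and adjoints refer to the Hermitian product $\la P,\bar Q\ra$.
The adjoint of $R(P,\bar Q)$ is then $R(Q,\bar P)$. A dot denotes the action of
an endomorphism on tensors as a derivation.

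It is classical that $d\omega=0$ makes the trilinear form
$\la\eta_{\,\cdot}\,\cdot,\cdot\ra$ of type $(3,0)+(0,3)$, with zero cyclic
sum. Hence $T(E,\bar E)=0$ and $T(E,E)\subseteq\bar E$. Both $T$ and $\eta$ are
determined by the tensor
\[
N(U,P,Q)=\la U,T(P,Q)\ra=-\la\eta_UP,Q\ra
\]
on $E$, which is skew-symmetric in $P,Q$ and satisfies
\begin{equation}\label{cyc}
N(U,P,Q)+N(P,Q,U)+N(Q,U,P)=0 .
\end{equation}

At each point let $H=\{X\in E: N(X,\cdot,\cdot)=0\}$ be the $(1,0)$-part of the
K\"ahler nullity. Its orthogonal complement $\V$ in $E$ is spanned by
$T(\bar E,\bar E)$. Similarly, let $\V_1=\{V\in\V: N(V,\V,\V)=0\}$. Its
orthogonal complement $\V_0$ in $\V$ is spanned by $T(\bar\V,\bar\V)$.
Throughout the paper, vectors and local sections are named as follows:
\[
P,Q,U\in E,\qquad X,Y,Z\in H,\qquad V,W\in\V,\qquad
\xi\in E\oplus\bar E .
\]
From \eqref{cyc} we get
\begin{equation}\label{sym}
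N(P,Q,X)=N(Q,P,X),\qquad N(P,X,Y)=0 .
\end{equation}
We will also need the positivity property
\begin{equation}\label{pos}
\la T(T(V,U),\bar U),\bar V\ra=|T(V,U)|^2
\qquad\text{for } U\in H\oplus\V_1 .
\end{equation}
To see it, put $W=\overline{T(V,U)}\in\V$. The left side is the conjugate of
$N(V,W,U)$. Since $N(U,V,W)=0$, \eqref{cyc} gives $N(V,W,U)=N(W,V,U)=|W|^2$.

\begin{defi}
(i) $M$ is an $\AK$-manifold if, for all tangent vectors $a,b,c,d$,
\[
R^g(a,b,c,d)=R^g(Ja,Jb,c,d)+R^g(Ja,b,Jc,d)+R^g(Ja,b,c,Jd).
\]
(ii) An $\AK$-manifold is special if $\eta_\V\V$ spans $\bar H$, that is, if
\begin{equation}\label{special}
\{P\in E: N(\V,\V,P)=0\}=\V .
\end{equation}
(iii) $M$ is locally $3$-symmetric \cite{Gr1} if each point is fixed by a local
isometry of order $3$ which preserves $J$ and whose differential at that point
is $-\frac12+\frac{\sqrt3}{2}J$.
\end{defi}

Part (ii) is the complexified form of the definition in \cite{N2}. It implies
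$\V_0=0$. From now on $M$ is an $\AK$-manifold, not necessarily special.

\begin{pro}\label{basic}
The following hold: \\
(i) $R(P,Q)=0$, so that $R$ is a $2$-form of type $(1,1)$; \\
(ii) $(D_PN)(Q,\cdot,\cdot)=(D_QN)(P,\cdot,\cdot)$; \\
(iii) $D_\xi N=0$ for $\xi\in\bar E\oplus\V$; \\
(iv) $(D_\xi N)(V,\cdot,\cdot)=0$ for every $\xi$.
\end{pro}

\begin{pf}
Evaluated on eigenvectors of $J$, Gray's identity shows that $R^g$ vanishes
when at least three of its four arguments lie in $E$. Since $\nabla=D-\eta$,
\[
R^g(P,\xi)=\bigl(R(P,\xi)+[\eta_P,\eta_\xi]\bigr)
-\bigl((D_P\eta)_\xi-(D_\xi\eta)_P+\eta_{T(P,\xi)}\bigr).
\]
The first group of terms commutes with $J$ and the second anticommutes with it.
By type, $\eta_P\eta_Q$ and $\eta_{T(P,\xi)}$ vanish on $E$. Thus, for
$U,U'\in E$, the equation $\la R^g(P,Q)U,\bar U'\ra=0$ gives (i). The equation
$\la R^g(P,\xi)U,U'\ra=0$ gives (ii) when $\xi=Q$, and $D_{\bar Q}N=0$ when
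$\xi=\bar Q$. As $[\bar P,\bar Q]+T(\bar P,\bar Q)$ lies in $\bar E$, we obtain
\[
0=R(\bar P,\bar Q)\cdot N=-D_{[\bar P,\bar Q]}N=D_{T(\bar P,\bar Q)}N ,
\]
which completes (iii). Finally, (iv) follows from (ii) and (iii).
\end{pf}

In view of (i) and (iii), the Bianchi identities for a connection with torsion
\cite[ch.~III, theorem 5.3]{KN} become
\begin{gather}
R(P,\bar U)Q=R(Q,\bar U)P+T(T(Q,P),\bar U),\label{b1}\\
(D_PR)(Q,\bar U)=(D_QR)(P,\bar U),\label{b2}\\
R(P,T(Q,U))+R(Q,T(U,P))+R(U,T(P,Q))=0 .\label{b3}
\end{gather}
The last term of \eqref{b1} always lies in $\V$. It lies in $\V_0$ when
$U\in\V$.

\section{The configuration tensor}

In this section we work on an open set where $H$ has constant rank.
Differentiating $N(Y,\cdot,\cdot)=0$ gives
\begin{equation}\label{dn}
(D_\xi N)(Y,\cdot,\cdot)=-N(D_\xi Y,\cdot,\cdot).
\end{equation}
So $D_\xi$ preserves $H$ when $\xi\in\bar E\oplus\V$. Being metric, it
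preserves $\V$ when $\xi\in E\oplus\bar\V$. Write $D=\tD+\beta$, where the
metric connection $\tD$ preserves $H$, $\V$ and their conjugates, while
$\beta_\xi$ exchanges $H$ with $\V$ and $\bar H$ with $\bar\V$. The only
components of $\beta$ on $E$ that can be non-zero are
\[
A(X,Y)=\beta_XY\in\V,\qquad B_{\bar X}V=\beta_{\bar X}V\in H ,
\]
and they are related by
\begin{equation}\label{ab}
\la B_{\bar X}V,\bar Y\ra=-\la V,\overline{A(X,Y)}\ra .
\end{equation}
We call $A$ the {\bf configuration tensor}, and we set
\[
H_0=\{X\in H: A(X,\cdot)=0\},\qquad S(X,Y,Z,V)=N(A(X,Y),Z,V).
\]

\begin{lema}\label{alg}
(i) $A$ is symmetric, and $DN=0$ if $A=0$. \\
(ii) $A$ takes values in $\V_1$, and $S$ is symmetric in $X,Y,Z$. \\
(iii) $S(X,\cdot,\cdot,\cdot)=0$ if and only if $X\in H_0$.
\end{lema}

\begin{pf}
By \eqref{dn}, $(D_XN)(Y,\cdot,\cdot)=-N(A(X,Y),\cdot,\cdot)$, so (i) follows
from proposition \ref{basic}. The tensor $D_XN$ satisfies \eqref{cyc} and
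vanishes when its first argument is in $\V$. Its cyclic sums over $(Y,V,W)$ and
$(Y,Z,V)$ therefore give $N(A(X,Y),V,W)=0$ and $S(X,Y,Z,V)=S(X,Z,Y,V)$. This
proves (ii). The $2$-form $N(A(X,Y),\cdot,\cdot)$ vanishes on $\V\times\V$ and
on $H\times H$. If it also vanishes on $H\times\V$, then
$A(X,Y)\in H\cap\V=0$, which proves (iii).
\end{pf}

\begin{lema}\label{curv}
(i) $R(V,\bar W)$ annihilates $N$ and preserves $H$, $\V_0$ and $\V_1$. \\
(ii) $(R(V,\bar X)\cdot N)(W,\cdot,\cdot)=0$. \\
(iii) $R(X,\bar W)\V\subseteq H\oplus\V_0$. \\
(iv) We have
\begin{align}
\la R(Z,\bar W)X,\bar Y\ra=\la R(Z,\bar Y)X,\bar W\ra
&=-\la(\tD_{\bar Y}A)(Z,X),\bar W\ra,\label{c1}\\
\la R(V,\bar W)X,\bar Y\ra=\la R(V,\bar Y)X,\bar W\ra
&=\la A(B_{\bar Y}V,X),\bar W\ra.\label{c2}
\end{align}
\end{lema}

\begin{pf}
Proposition \ref{basic}, (iii) gives $R(V,\bar Q)\cdot N=-D_{[V,\bar Q]}N$. By
part (iv) of the same proposition this implies (ii). It also implies
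$R(V,\bar W)\cdot N=0$, because $[V,\bar W]\in\bar E\oplus\V$. The operators
$R(V,\bar W)$ thus preserve $H$. As their family is closed under adjoints, they
preserve $\V$, hence $\V_1$, hence $\V_0$. This proves (i), and (iii) follows
from (i) and \eqref{b1}.

By \eqref{b1}, $R(W,\bar P)Y$ and $R(Y,\bar P)W$ have the same $H$-component.
Taking adjoints gives the first equality in both \eqref{c1} and \eqref{c2}.
Next, $[P,\bar Y]=D_P\bar Y-D_{\bar Y}P$, so the definition of $R$ shows that
the $\V$-component of $R(P,\bar Y)X$ is
\[
A(P_H,D_{\bar Y}X)-\tD_{\bar Y}\bigl(A(P_H,X)\bigr)
+A\bigl((D_{\bar Y}P)_H,X\bigr),
\]
where the subscript $H$ denotes projection. Now take $P=Z$ and $P=V$.
\end{pf}

The next proposition is empty when $M$ is special, so it can be skipped in the
proof of theorem \ref{t1}. For theorem \ref{t2} it takes the place of the
product decomposition of \cite{N1}.

\begin{pro}\label{v0}
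$S(\cdot,\cdot,\cdot,V_0)=0$ for all $V_0\in\V_0$.
\end{pro}

\begin{pf}
We argue at one point. Let $V_0\in\V_0$ and $V_1\in\V_1$. By \eqref{b1} and
lemma \ref{curv}, (i), the vector $R(V_0,\bar W)V_1$ lies in both $\V_0$ and
$\V_1$. So $R(V_0,\bar W)$ and its adjoint $R(W,\bar V_0)$ vanish on $\V_1$.
Hence \eqref{b3} reduces to
\[
R(W,T(X,V_0))V_1=-R(X,T(V_0,W))V_1 .
\]
The left side lies in $\V_1$ and, by lemma \ref{curv}, (iii), the right side
lies in $H\oplus\V_0$. Both are therefore zero. Fix $X$ and $V_0$, and let $U$
be the $\V_1$-component of $\overline{T(X,V_0)}$. We have shown that
\[
R(W,\bar U)\V_1=0\qquad\text{for all }W\in\V .
\]

Consider the Hermitian operator $K=R(U,\bar U)$. It vanishes on $\V_1$, and
\eqref{b1} gives $KW=T(T(W,U),\bar U)$. By \eqref{pos}, $K\ge0$ on $\V$. If
$W_1,W_2,W_3\in\V$ are eigenvectors with eigenvalues $k_1,k_2,k_3$, then
$K\cdot N=0$ gives $(k_1+k_2+k_3)N(W_1,W_2,W_3)=0$. An eigenvector in $\V$ with
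positive eigenvalue would thus lie in $\V_1$, where $K$ vanishes. Hence
$K\V=0$.

Now $K\cdot N=0$ gives $N(\V,KH,\V)=0$, so $KH\subseteq H_0$ by lemma
\ref{alg}. But $KH_0=0$ by \eqref{c2}. Thus $K^2=0$, and so $K=0$. By
\eqref{c2} and \eqref{ab} we get $|B_{\bar Y}U|^2=-\la KY,\bar Y\ra=0$, which
means that $U$ is orthogonal to the values of $A$. As these lie in $\V_1$,
\[
S(Y,Z,X,V_0)=\la A(Y,Z),T(X,V_0)\ra=\la A(Y,Z),\bar U\ra=0 ,
\]
as claimed.
\end{pf}

\section{Proof of theorems 1.1 and 1.2}

There is a dense open subset of $M$ on which both $H$ and $H_0$ have locally
constant rank. On this set we have the following key result.

\begin{pro}\label{par}
$\tD_\xi A=0$ and $\tD_\xi S=0$ for all $\xi\in H\oplus\bar H$.
\end{pro}

\begin{pf}
Let $H_1$ be the orthogonal complement of $H_0$ in $H$. By \eqref{ab} it is
spanned by the vectors $B_{\bar Y}V$. The tensor $\tD_\xi A$ is symmetric, and
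it vanishes on $H_0\times H_0$ by the Leibniz rule. To prove that it is zero,
it is therefore enough to check that it vanishes on $H\times H_1$.

\smallskip
{\it The derivative of $A$ along $\bar H$.} Put $F=R(W,\bar Z)$. Its adjoint
maps $\V$ into $H\oplus\V_0$ by lemma \ref{curv}, (iii), so
$F\V_1\subseteq H$. For $V_1,W_1\in\V_1$, lemma \ref{curv}, (ii) and
\eqref{sym} give
\[
0=N(FV_1,Y,W_1)+N(V_1,FY,W_1)+N(V_1,Y,FW_1)=N(V_1,(FY)_H,W_1).
\]
Taking for $V_1$ a value of $A$, we get $S(\cdot,\cdot,(FY)_H,W_1)=0$. By
proposition \ref{v0} and lemma \ref{alg} it follows that $(FY)_H\in H_0$. So
the left side of \eqref{c1}, which equals $\la X,\overline{FY}\ra$, vanishes
for $X\in H_1$. Thus $\tD_{\bar Y}A$ vanishes on $H\times H_1$, and hence
identically. Going back to \eqref{c1} and \eqref{ab}, we obtain for all
$X,Y,Z,W$
\begin{equation}\label{mixed}
\la R(Z,\bar W)X,\bar Y\ra=\la R(W,\bar Z)X,\bar Y\ra=0,\qquad \tD_ZB=0 .
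\end{equation}

\smallskip
{\it The derivative of $A$ along $H$.} Since $D_V=\tD_V$, equations \eqref{b2}
and \eqref{mixed} give
\[
\la(D_ZR)(V,\bar W)X,\bar Y\ra=\la(D_VR)(Z,\bar W)X,\bar Y\ra=0 .
\]
On the left we may replace $D_Z$ by $\tD_Z$. Indeed, $\beta_Z$ kills $\V$ and
$\bar H$, so the difference consists of the terms
$\la R(V,\beta_Z\bar W)X,\bar Y\ra$ and $\la R(V,\bar W)\beta_ZX,\bar Y\ra$.
These vanish by \eqref{mixed} and lemma \ref{curv}, (i) respectively. Applying
$\tD_Z$ to \eqref{c2} and using $\tD_ZB=0$, we find
\[
(\tD_ZA)(B_{\bar Y}V,X)=0 .
\]
Thus $\tD_ZA$ vanishes on $H\times H_1$, and hence identically.

\smallskip
{\it The derivative of $S$.} For $V_1\in\V_1$ we have
\begin{align*}
(\tD_\xi N)(V_1,Z,V)={}&(D_\xi N)(V_1,Z,V)+N(\beta_\xi V_1,Z,V)\\
&+N(V_1,\beta_\xi Z,V)+N(V_1,Z,\beta_\xi V).
\end{align*}
The four terms vanish by proposition \ref{basic}, (iv), the definition of $H$,
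the definition of $\V_1$ and \eqref{sym}, in that order. As $A$ takes values in
$\V_1$ and $\tD_\xi A=0$, we conclude that $\tD_\xi S=0$.
\end{pf}

\begin{pf}[Proof of theorem \ref{t2}]
By continuity and lemma \ref{alg}, it suffices to show that $S=0$ on the dense
open set above. Let $\tR$ be the curvature of $\tD$, let $\{e_i\}$ be a unitary
basis of $H$, and put
\[
L=\sum_i\tR(e_i,\bar e_i).
\]
This is a Hermitian endomorphism of $E$ preserving $H$ and $\V$. Since
$[X,\bar Y]=D_X\bar Y-D_{\bar Y}X$ lies in $H\oplus\bar H$, proposition
\ref{par} gives
\[
L\cdot A=0,\qquad L\cdot S=0 .
\]
The Gauss equation for $D=\tD+\beta$, followed by \eqref{b1}, \eqref{c2} and
\eqref{pos}, yields
\[
\la\tR(X,\bar X)V,\bar V\ra
=\la R(X,\bar X)V-A(X,B_{\bar X}V),\bar V\ra=|T(V,X)|^2 .
\]
Consequently
\begin{equation}\label{lpos}
\la LV,\bar V\ra=\sum_i|T(V,e_i)|^2\ge0 .
\end{equation}

Suppose that $S\ne0$ at some point. Choose eigenvectors $X,Y,Z,V$ of $L$, with
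eigenvalues $x,y,z,v$, such that $S(X,Y,Z,V)\ne0$. From $L\cdot S=0$ we get
\[
x+y+z+v=0 .
\]
Since $T(Z,V)\ne0$, \eqref{lpos} gives $v>0$. By the symmetry of $S$, the
vectors $A(X,Y)$, $A(Y,Z)$ and $A(Z,X)$ of $\V$ are all non-zero. As
$L\cdot A=0$, they are eigenvectors of $L$ with eigenvalues $x+y$, $y+z$ and
$z+x$. These three numbers are non-negative by \eqref{lpos}, so $x+y+z\ge0$.
This is a contradiction.
\end{pf}

\begin{pf}[Proof of theorem \ref{t1}]
Let $M$ be special. We have just seen that $DN=0$. Hence $H$ and $\V$ are
parallel subbundles over all of $M$, and every curvature operator preserves
them and annihilates $N$. We claim that $DR=0$.

Separating the $H$- and $\V$-components in \eqref{b1} gives
\begin{equation}\label{rt}
R(V,\bar U)X=0,\qquad R(X,\bar U)V=T(T(V,X),\bar U).
\end{equation}
For $W_1,W_2,W_3\in\V$ consider $N(R(W_1,\bar V)W_2,W_3,X)$. It is symmetric in
$W_1,W_2$ by \eqref{b1}, because $T(\V,\V)=0$. It is skew-symmetric in
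$W_2,W_3$ by \eqref{sym}, because $R(W_1,\bar V)$ annihilates both $N$ and $X$.
A trilinear form with these two symmetries is zero. Since $N$ also vanishes on
$\V\times\V\times\V$, we get $R(W_1,\bar V)W_2\in H\cap\V=0$.

So the action of $R$ on $\V$ is completely described by the second formula in
\eqref{rt} and its adjoint. These involve only parallel tensors. Thus each
operator $F=(D_\xi R)(P,\bar Q)$ vanishes on $\V$. It also preserves $H$ and
annihilates $N$, so $N(\V,\V,FH)=0$. By \eqref{special}, $FH=0$, and the claim
follows.

Finally we use \cite[ch.~VI, theorem 7.4]{KN}: if a linear connection has
parallel torsion and curvature, then every automorphism of a tangent space
$T_mM$ preserving both tensors is the differential of a local affine
transformation fixing $m$. The map $\theta=-\frac12+\frac{\sqrt3}{2}J$ acts on
$E$ by a cube root of unity. It preserves $T$, because $T(E,E)\subseteq\bar E$
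and $T(E,\bar E)=0$. It preserves $R$, because $R$ has type $(1,1)$ and
commutes with $J$. The corresponding affine transformation has order $3$. It
preserves the parallel tensors $g$ and $J$, since $\theta$ does. Hence $M$ is
locally $3$-symmetric.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AGI} B. Alexandrov, G. Grantcharov, S. Ivanov,
{\it Curvature properties of twistor spaces of quaternionic K\"ahler
manifolds}, J. Geom. 62 (1998), 1--12.

\bibitem{AAD} V. Apostolov, J. Armstrong, T. Dr\u{a}ghici,
{\it Local rigidity of certain classes of almost K\"ahler 4-manifolds},
Ann. Global Anal. Geom. 21 (2002), 151--176.

\bibitem{AD} V. Apostolov, T. Dr\u{a}ghici,
{\it The curvature and the integrability of almost-K\"ahler manifolds:
a survey}, arXiv:math/0302152.

\bibitem{Go} S. I. Goldberg,
{\it Integrability of almost Kaehler manifolds},
Proc. Amer. Math. Soc. 21 (1969), 96--100.

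\bibitem{Gr1} A. Gray,
{\it Riemannian manifolds with geodesic symmetries of order 3},
J. Differential Geom. 7 (1972), 343--369.

\bibitem{Gr2} A. Gray,
{\it Curvature identities for Hermitian and almost Hermitian manifolds},
T\^ohoku Math. J. 28 (1976), 601--612.

\bibitem{KN} S. Kobayashi, K. Nomizu,
{\it Foundations of Differential Geometry}, vol.~I, Interscience, 1963.

\bibitem{MN} T. Murphy, P.-A. Nagy,
{\it 3-symmetric spaces, Ricci solitons, and homogeneous structures},
arXiv:2501.07864.

\bibitem{N1} P.-A. Nagy,
{\it Torsion in almost K\"ahler geometry}, arXiv:math/0301069.

\bibitem{N2} P.-A. Nagy,
{\it The structure of $\AK$-manifolds}, arXiv:math/0301228.

\bibitem{N3} P.-A. Nagy,
{\it Algebraic reduction of certain almost K\"ahler manifolds},
arXiv:math/0302281.

\bibitem{Se} K. Sekigawa,
{\it On some compact Einstein almost K\"ahler manifolds},
J. Math. Soc. Japan 39 (1987), 677--684.

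\end{thebibliography}
\end{document}
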